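# A short proof of quasimodularity for pillowcase covers, with and without Siegel–Veech weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin and Okounkov proved that the generating series of pillowcase covers are quasimodular forms for $\Gamma_0(2)$. Goujard and Möller reproved this and extended it to counts with Siegel–Veech weight. We give one short proof of both theorems, with the sharp weight bounds. It consists of three residue lemmas and Wick's formula, and it assumes no earlier result on quasimodularity of covers, shifted symmetric functions, or polynomiality of Hurwitz numbers.

## 1. Introduction

### The theorem

A *profile* $\Pi=(\nu;\mu_1,\dots,\mu_b)$ consists of a partition $\nu$ of an even number into odd parts and of integers $\mu_i\ge2$. Its weight is
$$\operatorname{wt}\Pi=|\nu|/2+\sum_i(\mu_i+1).$$
A pillowcase cover of degree $2d$ and profile $\Pi$ is described by a *Hurwitz tuple* $h=(\alpha_1,\dots,\alpha_4,\gamma_1,\dots,\gamma_b)$ in the symmetric group $\mathfrak S_{2d}$. Here $\alpha_1$ has cycle type $(\nu,2,\dots,2)$, the elements $\alpha_2,\alpha_3,\alpha_4$ have type $(2,\dots,2)$, each $\gamma_i$ is a $\mu_i$-cycle, and
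$$\alpha_1\alpha_4\gamma_1\cdots\gamma_b=\alpha_2\alpha_3 .$$
The horizontal strips of the pillow have monodromies $\sigma_s=\alpha_1\alpha_4\gamma_1\cdots\gamma_s$ for $0\le s\le b$. Let $S_p(\sigma)$ be the sum of the $p$-th powers of the cycle lengths of $\sigma$. Summing over transitive tuples of all degrees, put
$$N^\circ(\Pi)=\sum_h\frac{q^d}{(2d)!},\qquad c^\circ_{p,s}(\Pi)=\sum_h S_p(\sigma_s)\frac{q^d}{(2d)!},\qquad c^\circ_p(\Pi)=\sum_{s=0}^b c^\circ_{p,s}(\Pi).$$
Thus each connected cover is counted with the usual factor $1/|\mathrm{Aut}|$.

For even $k\ge2$ let $G_k(q)=\frac12\zeta(1-k)+\sum_{n\ge1}n^{k-1}q^n/(1-q^n)$. The ring of quasimodular forms for $\Gamma_0(2)$ is
$$\mathrm{QM}=\mathbb C[G_2(q),\,G_2(q^2),\,G_4(q)],$$
with generators of weights $2,2,4$. Write $\mathrm{QM}_{\le w}$ for the forms of mixed weight at most $w$.

**Theorem.** *Let $\Pi$ be a nonempty profile and let $p\ge-1$ be odd. Then*

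*(a) $N^\circ(\Pi)\in \mathrm{QM}_{\le\operatorname{wt}\Pi}$;*

*(b) every $c^\circ_{p,s}(\Pi)$, and hence $c_p^\circ(\Pi)$, lies in $\mathrm{QM}_{\le\operatorname{wt}\Pi+p+1}$.*

This contains Theorems 1.1 and 1.2 of [GM2]. There $\operatorname{wt}\Pi$ is written $|\Pi|+\ell(\Pi)$; the explicit form above is that of [EO] and of the example in [GM2, §9]. The empty profile must be excluded, because $N^\circ(\emptyset)=-\frac12\sum_n\log(1-q^n)$.

### Previous proofs

Part (a) is due to Eskin and Okounkov [EO]. They use the Kerov–Olshanski theorem [KO] and prove an analogue for the classes $(\nu,2,\dots,2)$ by a triangularity argument in fermionic Fock space. They then use Cauchy determinants to turn the character sum into a trace, evaluate the trace in theta functions, and extract constant terms. Engel [En] extended this method to the other elliptic orbifolds. Ríos-Zertuche [RZ] expressed the relevant characters through shifted Schur functions.

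Part (b), for the sum $c_p^\circ$, is due to Goujard and Möller [GM2], and theirs is the only proof I know. It takes as input the two character theorems just mentioned, a polynomiality theorem for double Hurwitz numbers [SSZ], and the companion paper [GM1]. To these it adds:

- two correspondences between covers and decorated graphs;
- a converse to the Eskin–Okounkov character theorem, and an induction that moves branch points between layers of the graphs;
- a quasi-polynomiality theorem, proved by matching polynomials across chambers;
- additive generators for a ring of quasi-elliptic functions;
- a second pass through the graph sums for the Siegel–Veech weight.

### What is new

The contribution is the proof. It also gives (b) for each strip separately. There are three simplifications.

1. The Eskin–Okounkov character theorem, including its weight bound, follows from a one-variable residue recursion that adds one part of $\nu$ at a time (Lemma 1).
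2. Quasi-polynomiality follows from the residue theorem on $\mathbb P^1$, applied to a single form invariant under $t\mapsto-1/t$ (Lemma 2). No chambers occur.
3. Both counts are matrix elements between two Gaussian vectors, and the Siegel–Veech weight is one more quadratic operator. One application of Wick's formula then proves (a) and (b) together. The graph correspondences, the converse theorem, the induction on layers and the second pass of [GM2] are not needed. Neither is the trace computation of [EO].

Several ingredients are borrowed, and all of them are reproved here. The first half of Lemma 1 is Frobenius's residue formula, which Ochiai [Oc] used for torus covers. The vector $C$ below is the one-sided pillowcase operator of [GM2], credited there to Zvonkine, applied to the vacuum. Lemma 2 is a form of [GM2, Theorem 7.2], whose proof also uses a vertex operator and a reflection symmetry. Lemma 3 is a constant-term theorem of the kind proved in [GM1, GM2], and our proof follows the residue method of Oberdieck–Pixton [OP, Appendix A] and Li–Zhou [LZ]. Wick expansions for torus covers appear in [Di], and [ACCX] recently combined Wick's formula with constant terms in the study of Hilbert schemes.

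We assume only basic facts on symmetric functions [Ma, Chapter I], the exponential formula, and the differential equation of $\wp$.

### Convention on weights

All weights are upper bounds. Constants have weight $0$, and a polynomial of negative weight in generators of positive weight is zero. We also assign weights to auxiliary variables, and say that a series has weight $\le w$ if each of its terms does.

For such a series, the coefficient $[z^{-1}]$ has weight $\le w+1$ if $z$ has weight $1$. The coefficient $[u^{-1}]$ has weight $\le w-1$ if $u$ has weight $-1$.

## 2. The counts as matrix elements

We work with formal series in the power sums $\mathsf p_1,\mathsf p_2,\dots$, with the Hall pairing $(\ ,\ )$. The Schur functions $s_\lambda$ are orthonormal, and the adjoint of $\mathsf p_n$ is $n\,\partial/\partial\mathsf p_n$. We identify a function on partitions with the corresponding diagonal operator in the Schur basis.

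For a central element $K=\sum K(\sigma)\sigma$ of $\mathbb C[\mathfrak S_m]$, put $\operatorname{ch}K=\frac1{m!}\sum K(\sigma)\,\mathsf p_{\mathrm{type}(\sigma)}$. The following facts are standard.

- We have $(\operatorname{ch}K,\operatorname{ch}K')=\frac1{m!}\sum K(\sigma)K'(\sigma)$.
- Under $\operatorname{ch}$, multiplication by $K$ becomes the diagonal operator $\chi^\lambda(K)/\dim\lambda=(\operatorname{ch}K,s_\lambda)/(e^{\mathsf p_1},s_\lambda)$.
- Multiplying each $K(\sigma)$ by $S_p(\sigma)$ becomes the operator $S_p=\sum_{n\ge1} n^p\,\mathsf p_n\,\partial/\partial\mathsf p_n$.

A transitive ordered pair of fixed-point-free involutions on $2n$ points is an alternating cycle. There are $(2n-1)!$ such pairs, and each has product of type $(n,n)$. By the exponential formula, the sum of all products $\alpha_2\alpha_3$, with degree $2d$ weighted by $q^d$, has characteristic
$$C_q=\exp\sum_{n\ge1}\frac{q^n\mathsf p_n^2}{2n}.$$
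Put $C=C_1$. With $\mathfrak z_\nu$ the order of the centralizer of $\nu$, define
$$f_k(\lambda)=\frac{(\mathsf p_ke^{\mathsf p_1},s_\lambda)}{k\,(e^{\mathsf p_1},s_\lambda)},\qquad g_\nu(\lambda)=\frac{(\mathsf p_\nu e^{\mathsf p_2/2},s_\lambda)}{\mathfrak z_\nu\,(e^{\mathsf p_2/2},s_\lambda)} .$$
For $k\ge2$ the sum of all $k$-cycles acts by $f_k$. The sum of all products $\alpha_1\alpha_4$ has characteristic $g_\nu C$. Where its denominator vanishes, $g_\nu(\lambda)$ may be chosen arbitrarily, since the class sum of $\alpha_4$ then acts by zero.

For an operator $O$ write
$$\langle O\rangle=(C_q,OC)/(C_q,C).$$
Fix $s$, and put $X=f_{\mu_b}\cdots f_{\mu_{s+1}}$ and $Y=f_{\mu_s}\cdots f_{\mu_1}g_\nu$. By the three facts, the count of all tuples, transitive or not, is $(C_q,XYC)$. With the weight $S_p(\sigma_s)$ it is $(C_q,XS_pYC)$. We shall prove the following.

**Proposition.** *For every profile $\Pi$, every $s$ and every odd $p\ge-1$,*
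$$\langle XY\rangle\in\mathrm{QM}_{\le\operatorname{wt}\Pi},\qquad \langle XS_pY\rangle-\langle S_p\rangle\langle XY\rangle\in\mathrm{QM}_{\le\operatorname{wt}\Pi+p+1}.$$

**The Proposition implies the Theorem.** Take variables $t_1,t_3,\dots$, $y_1,\dots,y_b$ and $\eta$, with $y_i^2=\eta^2=0$. Set
$$\mathcal Z=\sum_{\nu',\,I}\ \prod_jt_{\nu'_j}\prod_{i\in I}y_i\ \sum_h\frac{q^d}{(2d)!}\bigl(1+\eta S_p(\sigma_s)\bigr).$$
Here $I\subseteq\{1,\dots,b\}$, and $h$ runs over all tuples with $\nu'$ in place of $\nu$ and with $\gamma_i=1$ for $i\notin I$. The weight of a tuple is multiplicative over its orbits. So $\log\mathcal Z$ is the same sum over transitive tuples.

The term of $\mathcal Z$ with empty profile is $\mathcal Z_0=(C_q,C)(1+\eta\langle S_p\rangle)$. The coefficient of a monomial in the $t_j,y_i$ in $\mathcal Z/\mathcal Z_0$ is therefore
$$\langle XY\rangle+\eta\bigl(\langle XS_pY\rangle-\langle S_p\rangle\langle XY\rangle\bigr),$$
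where $X,Y$ belong to the profile $(\nu';(\mu_i)_{i\in I})$. The weight bounds of the Proposition add when monomials are multiplied. Hence they also hold for $\log(\mathcal Z/\mathcal Z_0)$, whose coefficient at $\Pi$ is $N^\circ(\Pi)+\eta\,c^\circ_{p,s}(\Pi)$. ∎

The series $\mathcal Z/\mathcal Z_0$ counts covers without unramified components, so the Proposition is itself the version of the Theorem for those covers.

## 3. The characters

Put $\mathcal E_\lambda(x)=\sum_{i\ge1}(x^{\lambda_i-i}-x^{-i})$, a finite sum. Define functions $P_j$ and $\bar P_j$ on partitions by
$$\mathcal E_\lambda(e^v)=\sum_jP_j(\lambda)\frac{v^j}{j!},\qquad \mathcal E_\lambda(-e^v)=\sum_j\bar P_j(\lambda)\frac{v^j}{j!}.$$
Give $P_j$ weight $j+1$ and $\bar P_j$ weight $j$. The two statements of the next lemma are due to [KO] and [EO] respectively.

**Lemma 1.** *The function $f_k$ is a polynomial of weight $\le k+1$ in the $P_j$. The function $g_\nu$ can be chosen to be a polynomial of weight $\le|\nu|/2$ in the $P_j$ and $\bar P_j$.*

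*Proof.* Let $N$ be a multiple of $4$, and let $V=\prod_{i<j\le N}(x_i-x_j)$. For a symmetric function $f$ and $l\in\mathbb Z^N$, let $f[l]$ be the coefficient of $x_1^{l_1}\cdots x_N^{l_N}$ in $Vf(x_1,\dots,x_N)$. It is antisymmetric in $l$ and vanishes if some $l_i<0$. For $l_i=\lambda_i+N-i$ with $N$ large, it equals $(f,s_\lambda)$. With $\mathbf e_i$ the standard basis vectors,
$$(\mathsf p_kf)[l]=\sum_if[l-k\mathbf e_i].\tag{1}$$

Give $\pi_j=\sum_i l_i^j$ weight $j+1$, and give $\bar\pi_j=\sum_i(-1)^{l_i}l_i^j$ weight $j$. It suffices to write $f_k$ and $g_\nu$ as polynomials of the stated weights in the $\pi_j$ $(j\ge0)$ and, for $g_\nu$, the $\bar\pi_j$ $(j\ge1)$, with coefficients independent of $N$. Indeed,
$$\sum_ix^{l_i}=x^N\mathcal E_\lambda(x)+\frac{x^N-1}{x-1}.\tag{2}$$
Taking $x=\pm e^v$ shows that, for fixed $\lambda$, the numbers $\pi_j$ and $\bar\pi_j$ are polynomials in $N$ with values $P_j(\lambda)$ and $\bar P_j(\lambda)$ at $N=0$. A polynomial identity that holds for infinitely many $N$ also holds at $N=0$.

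Below, $z$ has weight $1$. Rational functions are expanded at $z=\infty$, so $[z^{-1}]$ is the sum of the finite residues.

**The function $f_k$.** By the Vandermonde determinant,
$$e^{\mathsf p_1}[l]=\det\Bigl(\frac1{(l_i-N+j)!}\Bigr)=\frac{\prod_{i<j}(l_i-l_j)}{\prod_i l_i!}.$$
With $Q(z)=\prod_i(z-l_i)$, equation (1) gives
$$-k^2f_k=[z^{-1}]\ z(z-1)\cdots(z-k+1)\frac{Q(z-k)}{Q(z)}.$$
Here
$$\frac{Q(z-k)}{Q(z)}=\exp\sum_{m\ge1}\frac1{mz^m}\sum_i\bigl(l_i^m-(l_i+k)^m\bigr).$$
The inner sum is a linear combination of $\pi_0,\dots,\pi_{m-1}$. So the exponential has weight $\le0$, and $f_k$ has weight $\le k+1$.

**The function $g_\nu$.** Call $c=\bar\pi_0/2$ the *charge* of $l$, so that $l$ has $N/2+c$ even entries. Put $\delta(m,n)=m-n$ if $m\equiv n\pmod2$, and $\delta(m,n)=(-1)^m$ otherwise. Define the antisymmetric function
$$W(l)=\frac{\prod_{i<j}\delta(l_i,l_j)}{\prod_i2^{\lfloor l_i/2\rfloor}\lfloor l_i/2\rfloor!},$$
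with $W(l)=0$ if some $l_i<0$.

We have $e^{\mathsf p_2/2}[l]=\det\bigl([x^{l_i}]\,x^{N-j}e^{x^2/2}\bigr)$. After sorting rows and columns by parity, this matrix has two blocks of Vandermonde type. Its determinant vanishes unless $c=0$. For $c=0$ it equals $\theta_NW(l)$, where the sign $\theta_N$ depends only on $N$. The lemma is therefore the case $c=0$ of the following claim.

*Claim.* For every partition $\nu$ into odd parts, of any size, and every $c\in\mathbb Z$, there is a polynomial $F_{\nu,c}$ in the $\pi_j,\bar\pi_j$, independent of $N$, such that
$$(\mathsf p_\nu e^{\mathsf p_2/2})[l]=\theta_NW(l)F_{\nu,c}\ \text{ for all $l$ of charge $c$},\qquad \operatorname{wt}F_{\nu,c}\le\frac{|\nu|}2-c^2+\frac c2 .$$

For $\nu=\emptyset$, take $F_{\emptyset,0}=1$ and $F_{\emptyset,c}=0$ for $c\ne0$. Now add an odd part $k$ to $\nu$. We may assume that the $l_i$ are distinct and nonnegative, since otherwise both sides vanish.

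For $\epsilon=\pm1$, let $Q_\epsilon(z)$ be the product of $z-l_j$ over the $j$ with $(-1)^{l_j}=\epsilon$. Put
$$h_{+1}(z)=z(z-2)\cdots(z-k+1),\qquad h_{-1}(z)=(z-1)(z-3)\cdots(z-k+2),$$
so that $\deg h_\epsilon=(k+\epsilon)/2$. If $(-1)^{l_i}=\epsilon$, then $l-k\mathbf e_i$ has charge $c-\epsilon$, and the definition of $W$ gives
$$\frac{W(l-k\mathbf e_i)}{W(l)}=-\epsilon(-1)^c\operatorname*{Res}_{z=l_i}\ h_\epsilon(z)\frac{Q_{-\epsilon}(z-k)}{Q_\epsilon(z)} .$$
The sign comes from one factor $-1$ for each even $l_j$ with $j\ne i$; recall that $N/2$ is even. If $l_i<k$, both sides vanish.

The value of $F_{\nu,c-\epsilon}$ at $l-k\mathbf e_i$ is $\tilde F_\epsilon(l_i)$, where $\tilde F_\epsilon(z)$ is obtained from $F_{\nu,c-\epsilon}$ by substituting
$$\pi_j\mapsto\pi_j+(z-k)^j-z^j,\qquad\bar\pi_j\mapsto\bar\pi_j-\epsilon(z-k)^j-\epsilon z^j.$$
These substitutions do not raise weights. By (1), the required identity holds with
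$$F_{\nu\cup k,\,c}=-(-1)^c\sum_{\epsilon=\pm1}\epsilon\,[z^{-1}]\ h_\epsilon(z)\frac{Q_{-\epsilon}(z-k)}{Q_\epsilon(z)}\tilde F_\epsilon(z).$$
Finally, with $\bar\pi_0=2c$,
$$\frac{Q_{-\epsilon}(z-k)}{Q_\epsilon(z)}=z^{-2\epsilon c}\exp\sum_{m\ge1}\frac1{mz^m}\Bigl(\epsilon\bar\pi_m-\sum_{j<m}\binom mjk^{m-j}\,\frac{\pi_j-\epsilon\bar\pi_j}2\Bigr).$$
The exponential again has weight $\le0$. So $F_{\nu\cup k,c}$ is a polynomial independent of $N$, of weight at most
$$1+\frac{k+\epsilon}2-2\epsilon c+\Bigl(\frac{|\nu|}2-(c-\epsilon)^2+\frac{c-\epsilon}2\Bigr)=\frac{|\nu|+k}2-c^2+\frac c2 .\qquad∎$$

## 4. The operators $P_j$, $\bar P_j$ and $S_p$

Define the vertex operator
$$\Gamma(x,y)f=\exp\Bigl(\sum_{n\ge1}\frac{x^n-y^n}n\,\mathsf p_n\Bigr)\,f(\mathsf p_n+y^{-n}-x^{-n}),$$
where the last factor is $f$ with every $\mathsf p_n$ shifted as indicated. It satisfies the classical identity
$$[t^0]\,\Gamma(xt,t)\,s_\lambda=\bigl(1+(x-1)\mathcal E_\lambda(x)\bigr)s_\lambda.\tag{3}$$

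To prove (3), work in $N$ variables with $N$ large, and sum the finite residues of
$$\prod_j\frac{xz-x_j}{z-x_j}\ s_\lambda\bigl(\mathsf p_n+(x^n-1)z^n\bigr)\frac{dz}z .$$
The residue at $0$ is $s_\lambda$. The residue at $x_i$ is $(x-1)V^{-1}\cdot(Vs_\lambda)|_{x_i\mapsto xx_i}$. Since $Vs_\lambda=\det(x_i^{l_j})$, the total is $\bigl(1+(x-1)\sum_i x^{l_i}\bigr)s_\lambda$. By (2), this is $x^N$ times the right side of (3). Expanding instead at infinity, with $z=1/(xt)$, gives $x^N$ times the left side.

For $n>0$ put $a_n=\mathsf p_n$ and $a_{-n}=n\,\partial/\partial\mathsf p_n$. Define
$$J_m(z)=\sum_{n\ne0}n^{m-1}a_ne^{nz}\quad(m\ge0),\qquad L_m^\pm=\sum_{n>0}(\pm1)^nn^{m-1}\mathsf p_n\quad(m\ge1\text{ odd}),$$
and give both weight $m$. Normal ordering $:\ \ :$ moves the $a_n$ with $n>0$ to the left. For a polynomial $\Phi$ in the $J_m$, let $o(\Phi)$ be the constant term in $e^z$ of $:\!\Phi(z)\!:$.

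We have $\Gamma(e^{z+v},e^z)={:\!\exp\sum_{m\ge1}v^mJ_m(z)/m!\!:}$. So (3) gives
$$P_j=o(\Psi_j),\qquad \Psi_j=j!\,[v^j]\ \frac{\exp\bigl(\sum_{m\ge1}v^mJ_m/m!\bigr)-1}{e^v-1}.\tag{4}$$
Here $\Psi_j$ is a polynomial of weight $\le j+1$ in $J_1,J_2,\dots$. Since $p$ is odd, we also have
$$S_p=\sum_{n>0}n^{p-1}a_na_{-n}=-\tfrac12\,o(J_0J_{p+1}).\tag{5}$$

The operators $\bar P_j$ will be removed by letting them act on $C$.

**Lemma 2.** *If $F$ is a polynomial of weight $\le w$ in the $L_m^\pm$, then $\bar P_j(FC)=F'C$, where $F'$ is a polynomial of weight $\le w+j$ in the $L_m^\pm$.*

*Proof.* Put $x=-te^v$, $y=te^{-v}$ and $t=e^u$. Shifting the variables in the Gaussian $C$ gives $\Gamma(x,y)(FC)=RC$, where
$$R=A\,e^B\,F(L_m^\pm+D_m^\pm)$$
and
$$\begin{aligned}
A&=\exp\sum_{n\ge1}\frac{(y^{-n}-x^{-n})^2}{2n}=\frac{1-(xy)^{-1}}{\sqrt{(1-x^{-2})(1-y^{-2})}}=\coth u\,\Bigl(1-\frac{\sinh^2v}{\sinh^2u}\Bigr)^{-1/2},\\
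B&=\sum_{n\ge1}\frac{x^n-x^{-n}-y^n+y^{-n}}n\,\mathsf p_n=2\sum_{m\text{ odd}}\frac{(u+v)^mL_m^--(u-v)^mL_m^+}{m!},\\
D_m^\pm&=r_m(\pm y)-r_m(\pm x),\qquad r_m(y)=\Bigl(y\frac d{dy}\Bigr)^{m-1}\frac{y+1}{2(y-1)}.
\end{aligned}$$
Regard $R$ as a series in $v$ and the $\mathsf p_n$. Each coefficient is a rational function of $t$, expanded at $t=\infty$, with poles only at $0$, $\infty$ and $\pm1$.

The involution $t\mapsto-1/t$ sends $(x,y)$ to $(1/y,1/x)$. It fixes $B$. It fixes $D_m^\pm$, because $r_m(1/y)=-r_m(y)$ for odd $m$. It changes the sign of $A$, because it negates $\coth u$ and fixes $\sinh^2u$. Hence the form $R\,dt/t$ is invariant. The involution exchanges $0$ with $\infty$ and $1$ with $-1$, so the residue theorem gives
$$[t^0]R=-\operatorname*{Res}_{t=\infty}R\,\frac{dt}t=\operatorname*{Res}_{t=1}R\,\frac{dt}t=[u^{-1}]R .$$

Give $u$ and $v$ weight $-1$. At $u=0$, the coefficient of $v^i$ has a pole of order at most $i+1$ in $A$, and at most $i+m$ in $D_m^\pm$. So $A$, $B$ and $D_m^\pm$ have weights at most $1$, $0$ and $m$. Thus $R$ has weight $\le w+1$, and $[u^{-1}]R$ has weight $\le w$.

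Rescaling $t$ does not change a constant term, and $x/y=-e^{2v}$. Therefore (3) gives
$$\sum_j\frac{(2v)^j}{j!}\,\bar P_j(FC)=\frac{F-[u^{-1}]R}{1+e^{2v}}\;C .$$
The fraction has weight $\le w$, so its coefficient of $v^j$ has weight $\le w+j$. ∎

## 5. Means of quasi-elliptic functions

Write $q=e^{-\beta}$ with $\operatorname{Re}\beta>0$, and put $\kappa_n=nq^n/(1-q^n)$ for $n\in\mathbb Z\setminus\{0\}$. For $0<\operatorname{Re}z<\operatorname{Re}\beta$ define
$$E_k(z)=\sum_{n\ne0}n^{k-2}\kappa_ne^{nz},\qquad\Sigma_k^\pm=\sum_{n>0}(\pm1)^nn^{k-2}\kappa_n .$$
Then $E_{k+1}=E_k'$. Summing geometric series gives
$$E_1(z)=\frac1{1-e^z}+\sum_{h\ge1}\Bigl(\frac{q^he^z}{1-q^he^z}-\frac{q^he^{-z}}{1-q^he^{-z}}\Bigr)=\frac1{1-e^z}+2\sum_{n\ge1}\frac{q^n\sinh nz}{1-q^n},\tag{6}$$
where the last expression is valid for $|\operatorname{Re}z|<\operatorname{Re}\beta$. The first expression continues $E_1$ to a $2\pi i$-periodic meromorphic function with simple poles on the lattice $\beta\mathbb Z+2\pi i\mathbb Z$. It also shows that
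$$E_1(z+\beta)=E_1(z)-1,\qquad E_1(-z)=1-E_1(z).\tag{7}$$
Hence $E_2=\wp+2G_2$, where $\wp=z^{-2}+G_4z^2+\cdots$ is the Weierstrass function of this lattice.

Let $\wp_1,\wp_2,\wp_3$ be the values of $\wp$ at $\pi i$, $\beta/2$ and $\beta/2+\pi i$. The Weierstrass equation gives $\wp''=6\wp^2-10G_4$ and the first two identities below. The third follows from (6).
$$\wp_2+\wp_3=-\wp_1,\qquad\wp_2\wp_3=\wp_1^2-5G_4,\qquad\wp_1=8G_2(q^2)-4G_2(q).\tag{8}$$

Let $M=\mathbb C[G_2,\wp_1,\wp_2,\wp_3]$, a ring of functions of $\beta$, with all generators of weight $2$. Let $\Omega=\frac12\beta\mathbb Z+\pi i\mathbb Z$, and give $u$ weight $-1$. We need one fact.

**(H)** *For $\omega\in\Omega$ and $k\ge1$, $E_k(\omega+u)$ is a Laurent series in $u$ over $M$ of weight $\le k$.*

Indeed, $\wp(\omega+u)$ is even in $u$ and begins with some $\wp_i$ or with $u^{-2}+G_4u^2$. The homogeneous equation $\wp''=6\wp^2-10G_4$ determines its remaining coefficients. By (7), the constant term of $E_1(\omega+u)$ is a number independent of $\beta$. This proves (H).

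Expanding (6) at $0$ and at $\pi i$, we see from (H) that
$$\Sigma_k^\pm\ \text{ is an element of $M$ of weight }\le k\qquad(k\ge2\text{ even}).\tag{9}$$

Let $\mathcal R_r$ be the $M$-algebra generated by the functions
$$E_k(\pm z_i\pm z_j)\ \ (i\ne j),\qquad E_k(\pm2z_i),\qquad E_k(\pm z_i+\omega)\ \ (\omega\in\Omega),$$
for $k\ge1$ and $1\le i,j\le r$. Each of these has weight $k$. Fix $\frac12>\rho_1>\dots>\rho_r>0$. Let $T_r\subset(\mathbb C/2\pi i\mathbb Z)^r$ be the torus given by $\operatorname{Re}z_i=\rho_i\operatorname{Re}\beta$. No generator has a pole on $T_r$.

**Lemma 3.** *If $f\in\mathcal R_r$ has weight $\le w$, then its mean over $T_r$ is an element of $M$ of weight $\le w$.*

*Proof.* Since $\mathcal R_0=M$, it suffices to show that the mean over $z_r$ agrees on $T_{r-1}$ with an element of $\mathcal R_{r-1}$ of weight $\le w$.

Let $\Delta f=f|_{z_r\mapsto z_r+\beta}-f$. By (7), the shift adds constants to the generators with $k=1$ and fixes the others, so $\Delta$ lowers weights. Put $Z=-E_1(z_r)$, so that $\Delta Z=1$. The finite sum
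$$H=\sum_{j\ge0}(-1)^j\binom{Z+j}{j+1}\Delta^jf$$
lies in $\mathcal R_r$ and has weight $\le w+1$. Its difference telescopes:
$$\Delta H=\sum_{j\ge0}(-1)^j\left[\binom{Z+j}j\Delta^jf+\binom{Z+j+1}{j+1}\Delta^{j+1}f\right]=f .$$
So the mean of $f$ over $z_r$ is the sum of the residues of $H$ between the circle of integration and its translate by $\beta$. The possible poles there are the distinct points
$$z_i\ \text{ and }\ \beta-z_i\ \ (i<r),\qquad\beta/2,\quad\beta/2+\pi i,\quad\beta,\quad\beta+\pi i .$$

Let $\xi$ be one of them, and substitute $z_r=\xi+u$. Each generator of weight $k$ becomes a Laurent series in $u$ over $\mathcal R_{r-1}$ of weight $\le k$. If its argument still involves some $z_i$, this follows from Taylor's formula and (7). Otherwise it is (H). Hence the residue $[u^{-1}]H$ lies in $\mathcal R_{r-1}$ and has weight $\le w$. ∎

## 6. Proof of the Proposition

**Step 1: reduction.** By Lemma 1, $X$ and $Y$ are polynomials in the commuting operators $P_j$ and $\bar P_j$, and the $\bar P_j$ occur only in $Y$. Let the $\bar P_j$ act on $C$ first, using Lemma 2, and then apply (4). This writes $\langle XY\rangle$ as a finite linear combination of terms
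$$\langle o(\Phi_1)\cdots o(\Phi_r)\,F\rangle.\tag{10}$$
Here the $\Phi_i$ are monomials in $J_1,J_2,\dots$, the factor $F$ is a monomial in the $L_m^\pm$, and the total weight is at most $\operatorname{wt}\Pi$. By (5), $\langle XS_pY\rangle$ is the same combination with one more factor $o(-\frac12J_0J_{p+1})$, of weight $p+1$, inserted in each term.

**Step 2: Wick's formula.** For all $n\ne0$ we have $a_{-n}C_q=q^na_nC_q$, and in particular $a_{-n}C=a_nC$. Since $a_n$ and $a_{-n}$ are adjoint, it follows that
$$\langle O\,(a_{-n}-a_n)\rangle=0,\qquad\langle a_{-n}O\rangle=q^{-n}\langle a_nO\rangle .$$
Therefore $(q^{-n}-1)\langle a_nO\rangle=\langle[a_{-n}-a_n,O]\rangle$. The commutator $[a_{-n}-a_n,a_m]$ equals $n$ if $m=\pm n$, and $0$ otherwise. By induction, $\langle a_{n_1}\cdots a_{n_j}\rangle$ is the sum, over all pairings of the factors, of the product of the two-point values
$$\langle a_na_m\rangle=\begin{cases}\kappa_n&\text{if }m=\pm n,\\0&\text{otherwise.}\end{cases}$$

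Apply this to (10), with $\Phi_i$ evaluated at $z_i$. We find that (10) is the mean over $T_r$ of a sum over all pairings of the factors $J$ and $L$. Each pairing contributes a product of the following two-point functions, which are read off from the definitions:
$$\begin{aligned}
\langle J_k(z_i)J_m(z_j)\rangle&=E_{k+m}(z_i+z_j)-(-1)^mE_{k+m}(z_i-z_j)\qquad(i<j),\\
\langle:\!J_k(z_i)J_m(z_i)\!:\rangle&=E_{k+m}(2z_i)-\bigl((-1)^k+(-1)^m\bigr)\Sigma^+_{k+m},\\
\langle J_k(z_i)L_m^+\rangle&=E_{k+m}(z_i),\qquad\langle J_k(z_i)L_m^-\rangle=E_{k+m}(z_i+\pi i),\\
\langle L_k^\epsilon L_m^{\epsilon'}\rangle&=\Sigma^{\epsilon\epsilon'}_{k+m}.
\end{aligned}$$
On $T_r$, every argument here has real part strictly between $0$ and $\operatorname{Re}\beta$. So all the series converge absolutely. With $T_r$ held fixed, the convergence is uniform as $q$ ranges over the disc $|q|\le e^{-\operatorname{Re}\beta}$. This justifies the rearrangement and identifies the mean with the formal power series (10).

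The sums $\Sigma^\pm_{k+m}$ occur only for even $k+m$. By (9), every two-point function with $k+m\ge1$ therefore lies in $\mathcal R_r$ and has weight $\le k+m$.

**Step 3: conclusion.** In $\langle XY\rangle$ no $J_0$ occurs. By Lemma 3, it is an element of $M$ of weight $\le\operatorname{wt}\Pi$.

In $\langle XS_pY\rangle$, the pairings that match the two factors of $S_p$ with each other contribute exactly $\langle S_p\rangle\langle XY\rangle$. In every other pairing, each pair contains at most one $J_0$, even when $p=-1$. By Lemma 3, the difference $\langle XS_pY\rangle-\langle S_p\rangle\langle XY\rangle$ is an element of $M$ of weight $\le\operatorname{wt}\Pi+p+1$.

Both expressions depend only on $q$, so they are invariant under $\beta\mapsto\beta+2\pi i$. This substitution fixes $G_2$ and $\wp_1$ and exchanges $\wp_2$ with $\wp_3$. Averaging over it writes both expressions as polynomials in $G_2$, $\wp_1$, $\wp_2+\wp_3$ and $\wp_2\wp_3$, with the same weight bounds. By (8), these four functions lie in $\mathrm{QM}$ and have weights $2,2,2,4$. This proves the Proposition, and hence the Theorem. ∎

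## 7. An example

Take $\Pi=((1,1);2)$, of weight $4$, which corresponds to the stratum $\mathcal Q(2,-1,-1)$. Here
$$f_2=\tfrac16\,o(J_1^3),\qquad g_{(1,1)}=-\tfrac12\bar P_1,\qquad g_{(1,1)}C=\tfrac14(L_1^++L_1^-)\,C .$$
The subprofile $(\emptyset;2)$ contributes nothing, because it gives an odd number of factors to pair. With $D=q\,d/dq$, Wick's formula gives
$$N^\circ(\Pi)=\frac14\sum_{n\ne0}\kappa_n\kappa_{-2n}=\frac12DG_2=\frac q2+3q^2+\cdots .$$
The two displayed coefficients agree with a direct count in $\mathfrak S_2$ and $\mathfrak S_4$. Inserting $S_p$ and writing $y=q^n$, we get
$$c^\circ_{p,0}=\sum_{n\ge1}n^{p+2}\,\frac{2^{p-1}(y+y^3)+2y^2}{(1-y)^3(1+y)},\qquad c^\circ_{p,1}=\sum_{n\ge1}n^{p+2}\,\frac{y+2^py^2+y^3}{(1-y)^3(1+y)} .$$
Their sum is $c_p^\circ(\Pi)=(1+2^{p-1})\sum_{n,h\ge1}n^{p+2}h^2q^{nh}$. This equals $\frac54DG_2$ for $p=-1$, and $(1+2^{p-1})D^2G_{p+1}$ for $p\ge1$. So both weight bounds in the Theorem are attained.
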